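\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\SL}{{\rm SL}}

\begin{document}

\title[The Holm--Willems bound]{A direct proof of the Holm--Willems
bound for Brauer character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and Willems proved that a $p$-block $B$ with defect group $D$
satisfies $\dim B\le l(B)|D|\max\varphi(1)^2$ if it has one simple
module, belongs to a $p$-solvable group, or has cyclic defect groups.
We give a proof which needs neither Fong's dimension formula nor the
structure theory of cyclic blocks. In all three cases, equality holds
precisely when the irreducible Brauer characters of $B$ have a common
degree. For cyclic blocks this corrects the original equality statement.
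\end{abstract}

\maketitle


\section*{Introduction}

How large can a block of a finite group be in comparison with its simple
modules? Holm and Willems \cite{HW} conjectured an answer and confirmed
it for several classes of blocks, using exact descriptions of the
projective modules. The purpose of this note is to show that a rough
estimate of these modules suffices, and that the estimate can be had
without the descriptions.

Let $G$ be a finite group, $k$ an algebraically closed field of
characteristic $p$, and $B$ a block of $kG$ with defect group $D$. We
write $\Irr_p(B)$ for the set of irreducible Brauer characters of $B$,
$l(B)$ for their number, and $\Phi_\varphi$ for the projective
indecomposable character belonging to $\varphi$. All modules are
finite-dimensional, and length means composition length.
\medskip

\noindent
{\bf Local Conjecture} \cite{HW}. {\em Every block satisfies
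$$\frac{\dim B}{l(B)|D|}\le\sum_{\varphi\in\Irr_p(B)}\varphi(1)^2,$$
and the two sides agree exactly when $l(B)=1$.}
\medskip

The main theorem of \cite{HW} replaces the sum by its largest term in
three cases. We prove it in the following form.
\medskip

\noindent
{\bf Theorem 1.} {\em Suppose that
\begin{enumerate}
\item[(a)] $l(B)=1$, or
\item[(b)] $G$ is $p$-solvable, or
\item[(c)] $D$ is cyclic.
\end{enumerate}
Then
\begin{equation}\label{main}
\frac{\dim B}{l(B)|D|}\le\max_{\varphi\in\Irr_p(B)}\varphi(1)^2.
\end{equation}
Equality holds if and only if all $\varphi\in\Irr_p(B)$ have the same
degree, and then $\varphi(1)_p=|G|_p/|D|$ for all of them.
Consequently $B$ satisfies the Local Conjecture.}
\medskip

This contains the equality statements of \cite[Theorem 1]{HW} for (a)
and (b), and it shows that the second of the two conditions given there
for (b) follows from the first. For (c), the arXiv text of \cite{HW}
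asserts equality whenever the Brauer tree is a star with exceptional
vertex in the center. That condition is necessary (see the end of
Section~\ref{cyclic}), but it is not sufficient.
\medskip

\noindent
{\bf Example.} The principal $7$-block of $\SL(2,8)$ has ordinary
character degrees $1,8,9,9,9$ and Brauer character degrees $1,8$. Its
tree has two edges, which meet in the exceptional vertex. The left-hand
side of \eqref{main} is $308/14=22$, while the right-hand side is $64$.
\medskip

Theorem 1, including the case of equality, follows in a few lines from
the next result.
\medskip

\noindent
{\bf Proposition 2.} {\em Let $P$ be the projective cover of a simple
$B$-module $S$.
\begin{enumerate}
\item[(a)] If $l(B)=1$, then $P$ has length $|D|$.
\item[(b)] If $G$ is $p$-solvable, then $\dim P\le|D|\dim S$.
\item[(c)] If $D$ is cyclic, then $P$ has length at most $|D|$.
\end{enumerate}}
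\medskip

These bounds are not new; our concern is their proof. Part (a) is due to
Brauer, and we recall a classical argument. Part (b) is derived in
\cite{HW} from Fong's formula $\Phi_\varphi(1)=|G|_p\varphi(1)_{p'}$
\cite{Fong}. We use instead a short induction on the group order. Its
two steps are familiar from Clifford theory; compare
\cite[Theorem 6.1]{Zeng} and, for a similar passage along a normal
series, \cite[Section 2]{LZ}. The exact relation between vertices and
degrees in $p$-solvable groups is due to Hamernik and Michler \cite{HM}.

The main saving is in (c). The proof of Theorem 1(c) in \cite{HW} rests
on the Brauer--Dade theory \cite{Dade}; as noted there, the inequality
also follows from the eigenvalue bounds of Kiyota and Wada \cite{KW}. We
take from the module-theoretic treatment of cyclic blocks only its
opening idea, the passage to uniserial modules for a local subgroup
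(see \cite{GreenWalk} and \cite[Chapter V]{Alperin}), and we prove what
we need about that subgroup. A composition series of $P$ then becomes a
chain of maps between uniserial modules, and a count in the spirit of
the Harada--Sai lemma \cite{HS} shows that the chain is short. There is
no need to determine $l(B)$, the exceptional characters, the
decomposition numbers or the tree. The separate result of \cite{HW} on
tame blocks is not treated here.


\section{Estimates for projective modules}\label{general}

We use Clifford's theorem, Mackey's formula and the following general
facts, for which see \cite[Chapters 2 and 3]{Navarro} and
\cite[Chapter IV]{Alperin}.
\begin{enumerate}
\item[(F1)] Each $\Phi_\varphi(1)$ is divisible by $|G|_p$, and the
determinant of the Cartan matrix is a power of $p$.
\item[(F2)] The least value of $\varphi(1)_p$ for $\varphi\in\Irr_p(B)$
is $|G|_p/|D|$.
\item[(F3)] Every $B$-module is relatively $D$-projective.
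\end{enumerate}
\medskip

\noindent
{\bf 1.1 Proposition 2 implies Theorem 1.}
Let $\mu$ be the largest degree in $\Irr_p(B)$. In each of the three
cases Proposition 2 gives $\Phi_\varphi(1)\le|D|\mu$, so
$$\dim B=\sum_{\varphi\in\Irr_p(B)}\varphi(1)\Phi_\varphi(1)
\le|D|\mu\sum_{\varphi\in\Irr_p(B)}\varphi(1)\le l(B)|D|\mu^2.$$
This is \eqref{main}, and equality forces all degrees to be $\mu$.

Conversely, let all degrees be $\mu$. Then $\mu_p=|G|_p/|D|$ by (F2).
Each $\Phi_\varphi(1)$ is divisible by $\mu$ and by $|G|_p$, hence by
$|G|_p\,\mu_{p'}=|D|\mu$. Thus $\Phi_\varphi(1)=|D|\mu$, and equality
holds. The Local Conjecture follows because $\mu^2<\sum\varphi(1)^2$
when $l(B)>1$.
\medskip

\noindent
{\bf 1.2 Blocks with one simple module.}
Let $\Irr_p(B)=\{\varphi\}$, so that $\Phi_\varphi=c\varphi$ on
$p$-regular elements, where $c$ is the length of $P$. An ordinary
irreducible character of $B$ is also a multiple of $\varphi$ on these
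elements. Hence $|K|\varphi(g_K)/\varphi(1)$ is a central character
value, and so an algebraic integer, for each $p$-regular class $K$ with
representative $g_K$. By the orthogonality relations,
$$\sum_K\frac{|K|\varphi(g_K)}{\varphi(1)}\,\overline{\varphi(g_K)}
=\frac{|G|}{c\varphi(1)}.$$
Therefore $c\varphi(1)$ divides $|G|$. By (F1), it is divisible by
$|G|_p$, and $c$ is a power of $p$. So $c=|G|_p/\varphi(1)_p=|D|$ by
(F2). This proves Proposition 2(a).
\medskip

\noindent
{\bf 1.3 Blocks of $p$-solvable groups.}
Write $P(M)$ for the projective cover of $M$. By (F3), Proposition 2(b)
is the case $R=D$ of the following lemma.

\begin{Lemma}
Let $R$ be a $p$-subgroup of a $p$-solvable group $G$, and let $S$ be a
simple, relatively $R$-projective $kG$-module. Then
$\dim P(S)\le|R|\dim S$.
\end{Lemma}

\begin{proof}
We may assume $G\ne1$. Let $N$ be a maximal normal subgroup. The
restriction $S_N$ is semisimple, and by Mackey's formula each simple
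summand is projective relative to a $G$-conjugate of $R\cap N$. By
induction on the group order,
$$\dim P(S_N)\le|R\cap N|\dim S.$$

If $R\not\le N$, then $|G:N|=p=|R:R\cap N|$. The projective module
$\Ind_N^GP(S_N)$ maps onto $S$ and has dimension at most $|R|\dim S$.

If $R\le N$, consider the surjection of $kG$-modules
$P(S)/J(kN)P(S)\to S$. Its source is semisimple over $N$, so it splits
over $N$. It then splits over $G$, since $S$ is relatively
$N$-projective. As the source has a simple top, the map is an
isomorphism. Thus $P(S)_N\cong P(S_N)$, and the bound follows again.
\end{proof}


\section{Blocks with cyclic defect groups}\label{cyclic}

In this section we prove Proposition 2(c). The first two lemmas produce
uniserial modules, and the third bounds chains of maps between them.

\begin{Lemma}\label{central}
Let $H$ be a finite group with a central subgroup $Z=\langle z\rangle$
of order $p$, and let $b$ be a block of $kH$ with cyclic defect group
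$R$. Then $l(b)=1$, and the projective indecomposable $b$-module is
uniserial of length $|R|$.
\end{Lemma}

\begin{proof}
The algebra $kR$ has finitely many indecomposable modules, and by (F3)
so does $b$. So also does $E=ebe$, for any primitive idempotent $e$ of
$b$, because every $E$-module $V$ is isomorphic to $e(be\otimes_EV)$.
Hence the local algebra $E$ does not map onto $k[x,y]/(x,y)^2$. This
means that $\dim J(E)/J(E)^2\le1$, so $E\cong k[x]/(x^s)$ for some $s$.

Write $(z-1)E=x^aE$. An indecomposable summand $V\cong E/x^jE$ of the
left $E$-module $eb$, with $1\le j\le s$, is a $kZ$-summand of $kH$. It
is therefore free over $kZ$, and
$$j=p\dim V/(z-1)V=p\min(a,j).$$
Thus all these summands have the same dimension $pa$. One of them is
$E$, so $eb$ is free over $E$. So is its summand $ebe'$, for any
primitive idempotent $e'$ of $b$.

If $be'\not\cong be$, then $ebe'$ lies in $J(b)$ and is annihilated by
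$e\soc(b)e$, which is non-zero because $b$ is symmetric. Being free,
$ebe'$ must be zero. Since $b$ is a block, it follows that $l(b)=1$.
Hence $b$ is a matrix algebra over $E$, and $be$ is uniserial. Its
length is $|R|$ by Proposition 2(a).
\end{proof}

\begin{Lemma}\label{induce}
Let $H$ be a normal subgroup of $p'$-index in a finite group $N$. Let
$Q$ be a uniserial projective $kH$-module of length $q$ whose
composition factors are all isomorphic to $T$. Then every indecomposable
summand of $\Ind_H^NQ$ is uniserial of length $q$.
\end{Lemma}

\begin{proof}
As the index is prime to $p$, the module $\Ind_H^NT$ is semisimple, say
of length $h$. The projective module $\Ind_H^NQ$ has length $qh$ and
maps onto $\Ind_H^NT$, so it has at least $h$ indecomposable summands.
Each of them restricts to a sum of conjugates of $Q$, and so has Loewy
length at least $q$ by Clifford's theorem. Hence each has length and
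Loewy length exactly $q$.
\end{proof}

A map is called {\em stably zero} if it factors through a projective
module. The {\em stable category} is obtained from a category of modules
by factoring out these maps.

\begin{Lemma}\label{chain}
Let $A$ be a finite-dimensional algebra whose indecomposable modules are
uniserial and whose radical $J$ satisfies $J^q=0$. Let
$$X_1\longrightarrow X_2\longrightarrow\cdots\longrightarrow X_r$$
be non-isomorphisms between indecomposable $A$-modules. If their
composite $g$ is not stably zero, then $r<q$.
\end{Lemma}

\begin{proof}
The image of $X_1$ in $X_i$ is non-zero. Write it as $J^{c_i}X_i$, and
let $a_i\ge1$ be its length. Then $c_{i+1}\ge c_i$, strictly if
$X_i\to X_{i+1}$ is not surjective. Also $a_{i+1}\le a_i$, strictly if
this map is not injective, for then it kills the simple socle of $X_i$.
So $c_i-a_i$ increases at every step. It starts at $-a_1$ and ends at a
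value at most $c_r-1$, whence $r\le a_1+c_r$.

Suppose that $a_1+c_r\ge q$. Let $\rho:P_1\to X_1$ and $\pi:P_r\to X_r$
be projective covers. The image of $g$ is $\pi(J^{c_r}P_r)$, so $g\rho$
lifts to a map $P_1\to J^{c_r}P_r$. This lift sends
$\ker\rho=J^{a_1}P_1$ into $J^{a_1+c_r}P_r=0$. Thus $g$ factors through
$P_r$, a contradiction.
\end{proof}

For a $p$-subgroup $R$ of $G$, let $\Br_R$ be the Brauer homomorphism,
which truncates an $R$-fixed element of $kG$ to $C_G(R)$. Recall that
$\Br_R(1_B)\ne0$ if and only if $R$ is conjugate to a subgroup of $D$.
We need three further general results.
\begin{enumerate}
\item[(F4)] (Green correspondence; \cite{GreenRel},
\cite[Chapter III]{Alperin}.) Let $N_G(D)\le N\le G$, with
$D\cap D^g=1$ for all $g\notin N$. The stable categories of relatively
$D$-projective $kG$-modules and $kN$-modules are equivalent. A
non-projective indecomposable $kG$-module $U$ corresponds to a
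non-projective indecomposable summand of $U_N$.
\item[(F5)] (Nagao; \cite[Section 6.3]{Benson}.) Let $Z$ be a
$p$-subgroup of $G$ and $U$ a $B$-module. Then $\Br_Z(1_B)$ acts as the
identity on every indecomposable summand of $U_{N_G(Z)}$ whose vertices
contain $Z$.
\item[(F6)] (Nakayama; \cite[Section VI.2]{ARS}.) If the projective
indecomposable modules of a symmetric algebra are uniserial, then all
its indecomposable modules are uniserial.
\end{enumerate}

\begin{proof}[Proof of Proposition {\rm 2(c)}]
Let $n$ be the length of $P$. We may assume $n>1$, so $D\ne1$ by (F3).
Let $Z$ be the subgroup of order $p$ in $D$, and put
$$N=N_G(Z),\qquad H=C_G(Z),\qquad f=\Br_Z(1_B),\qquad A=kNf.$$
Here $|N:H|$ divides $p-1$, and $f\in kH$ is a central idempotent of
$kN$.

A defect group $R$ of a block of $kHf$ contains the normal $p$-subgroup
$Z$, so $\Br_R(1_B)=\Br_R(f)\ne0$. Hence $R$ is cyclic of order at most
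$|D|$. Since $A\cong\Ind_H^N(kHf)$, Lemmas \ref{central} and
\ref{induce} show that the projective indecomposable $A$-modules are
uniserial of length at most $|D|$. By (F6), Lemma \ref{chain} applies to
$A$ with $q=|D|$.

Now take a composition series
$$0\subset U_1\subset\cdots\subset U_{n-1}\subset P.$$
The $U_i$ have the simple socle $U_1$, so they are indecomposable. They
are pairwise non-isomorphic. None is projective, since it would then be
injective and split off from $P$. Moreover, the inclusion
$U_1\to U_{n-1}$ is not stably zero. Otherwise it would factor through
an injective module and extend to a map $P\to U_{n-1}$. This map would
be non-zero on the socle and hence injective, which is impossible.

We have $N_G(D)\le N$, and $D\cap D^g\ne1$ implies $Z^g=Z$. So (F3) and
(F4) turn the inclusions into a chain
$$X_1\longrightarrow\cdots\longrightarrow X_{n-1}$$
of pairwise non-isomorphic, non-projective indecomposable $kN$-modules,
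whose composite is not stably zero. Each $X_i$ has a non-trivial
subgroup of $D$ as a vertex. This vertex contains $Z$, so $X_i$ is an
$A$-module by (F5). Lemma \ref{chain} gives $n-1<|D|$.
\end{proof}

This completes the proof of Theorem 1. We close with two remarks
relating it to other statements in \cite{HW}.
\medskip

\noindent
{\bf The bound by the sum of squares.}
Proposition 2 also yields the stronger inequality
$\dim B\le|D|\sum\varphi(1)^2$ of \cite[1.4 and Proposition 3.1]{HW}.
This is immediate in cases (a) and (b). In case (c) the symmetric Cartan
matrix $(c_{\varphi\psi})$ has row sums at most $|D|$, so
$$\dim B=\sum_{\varphi,\psi}c_{\varphi\psi}\,\varphi(1)\psi(1)
\le\sum_{\varphi,\psi}c_{\varphi\psi}\,\frac{\varphi(1)^2+\psi(1)^2}{2}
\le|D|\sum_\varphi\varphi(1)^2.$$

\noindent
{\bf The shape of the Brauer tree.}
Let $D\ne1$ be cyclic. By \cite{Dade}, the tree of $B$ has $l=l(B)$
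edges and exceptional multiplicity $m=(|D|-1)/l$. The projective module
of an edge $uv$ has length $m_ud_u+m_vd_v$, where $d_u$ is the valency
of $u$, and $m_u$ is $m$ at the exceptional vertex and $1$ elsewhere.
For a reader who takes this theory as given, Proposition 2(c) is one
line: we may assume $m_v=1$, and then
$$m_ud_u+d_v\le m(l+1-d_v)+d_v\le ml+1=|D|.$$

If equality holds in \eqref{main}, then by 1.1 every projective
indecomposable $B$-module has length $|D|$. Taking for $v$ a
non-exceptional leaf, we get $m_ud_u=ml$, so $d_u=l$ and $m_u=m$. The
tree is therefore a star, and the exceptional vertex, if present, is its
center. Thus the condition in \cite[Theorem 1(c)]{HW} is necessary for
equality.


\end{document}
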